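\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\Vol}{V}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of volume comparison for $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$Q$-curvature, volume comparison, stable Einstein metrics.}

\begin{abstract}
Lin and Yuan proved that a strictly stable positive Einstein metric has the
largest volume among nearby metrics whose $Q$-curvature is at least its own.
We give a short, self-contained proof. It differentiates no curvature
quantity other than the Ricci and scalar curvatures, and these only once.
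It needs no Morse lemma and no separate treatment of the sphere, and it
bounds the volume deficit from below. The same estimates recover the local
rigidity of strictly stable Ricci-flat metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold with $n\geq3$. In
terms of the scalar curvature $R_g$ and the traceless Ricci tensor $E_g$,
Branson's $Q$-curvature \cite{Bra85} is
\begin{equation}\label{eq:Q}
Q_g=-\alpha_n\Delta_gR_g-\beta_n|E_g|_g^2+\gamma_nR_g^2,
\end{equation}
where $\alpha_n=\frac1{2(n-1)}$, $\beta_n=\frac2{(n-2)^2}$ and
$\gamma_n=\frac{n^2-4}{8n(n-1)^2}$ are all positive.

By Bishop's theorem, a positive lower bound on the Ricci curvature bounds the
volume. Yuan \cite{Yuan} showed that near certain Einstein metrics a bound on
the scalar curvature is enough, and Lin and Yuan \cite{LY} did the same for
$Q$-curvature. The reference metrics are the following.

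\begin{definition}
A closed Einstein manifold $(M^n,\bar g)$ is \emph{strictly stable} if its
Einstein operator $\Delta_E=\Delta_{\bar g}+2Rm_{\bar g}$ satisfies
$\int_M\langle\Delta_Eh,h\rangle\,dv_{\bar g}<0$ for every nonzero smooth
symmetric $2$-tensor $h$ that is divergence-free and trace-free.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{LY}
(Theorem 1.7 there). The estimate \eqref{eq:deficit} is an addition to their
statement.

\begin{theorem}\label{thm:main}
Let $(M^n,\bar g)$, $n\geq3$, be a closed strictly stable Einstein manifold
with $Ric_{\bar g}=(n-1)\lambda\bar g$ and $\lambda>0$. There are constants
$\varepsilon_0,c>0$ with the following property. If a metric $g$ satisfies
\[
Q_g\geq Q_{\bar g}\qquad\text{and}\qquad
\|g-\bar g\|_{C^4(M,\bar g)}<\varepsilon_0,
\]
then for some diffeomorphism $\varphi$ of $M$,
\begin{equation}\label{eq:deficit}
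\Vol_M(\bar g)-\Vol_M(g)\geq c\,\|\varphi^*g-\bar g\|_{H^1(M,\bar g)}^2.
\end{equation}
In particular $\Vol_M(g)\leq\Vol_M(\bar g)$, and the volumes agree exactly
when $g$ is isometric to $\bar g$.
\end{theorem}

The original proof linearizes the Bach tensor and the $J$-tensor in order to
find the Hessian of $\Vol_M(g)^{4/n}\int_MQ_g\,dv_{\bar g}$. It then uses a
refined slice theorem, in which the sphere is an exceptional case, and the
Morse lemma of Fischer and Marsden \cite{FM} on a Banach manifold of metrics.

A shortcut is now available. Jiang, Li and Wang \cite[Theorem 5.1]{JLW}
observed that, by the maximum principle, a lower bound on $Q_g$ gives a sharp
lower bound on $R_g$ when $R_g>0$. They combined this with their solution of
Bray's conjecture to compare volumes with the sphere; see also Kwong
\cite{Kwong}. Combining it instead with \cite[Theorem B]{Yuan} gives the
comparison in Theorem \ref{thm:main}, even for $C^2$-close metrics. This is
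the shortest earlier route that we know. However, it moves the difficulty
into Yuan's theorem, whose proof follows the same scheme of Hessian, slice
and Morse lemma.

We keep the observation of \cite{JLW} and replace the rest by a direct
estimate. Write $g=\bar g+h$ with $h$ divergence-free, and let
$\rho=R_g-R_{\bar g}\geq0$. Integrating the first variation of the Hilbert
action along the segment from $\bar g$ to $g$ shows that, up to small errors,
the volume deficit is a positive multiple of
\[
\|\rho\|_{L^1}+\frac14\int_M\langle-\Delta_Eh,h\rangle\,dv_{\bar g}.
\]
The second term can be negative, but only in finitely many directions. Strict
stability says that the linearized scalar curvature detects each of them.
The loss is therefore \emph{quadratic} in $\|\rho\|_{L^1}$, and the first
term, which is \emph{linear}, absorbs it.

Estimating directly in the divergence-free gauge is the method of Brendle and
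Marques \cite{BM}. Miao and Tam \cite{MT} used it to prove the scalar
curvature comparison for spherical space forms, where the second-order terms
can be estimated explicitly. They also absorb the square of a small
nonnegative quantity, the volume excess, into its first power. Our
contribution is Proposition \ref{prop:coercive} and the way it combines with
Proposition \ref{prop:key}. Together they make this method work for every
strictly stable positive Einstein metric, without expanding the curvature to
second order. No result of \cite{LY} or \cite{Yuan} is used.

The same tools give the other rigidity result of Lin and Yuan
\cite[Theorem 1.11]{LY}.

\begin{theorem}\label{thm:flat}
Let $(M^n,\bar g)$, $n\geq3$, be a closed strictly stable Ricci-flat
manifold. Every metric $g$ with $Q_g\geq0$ that is sufficiently $C^4$-close
to $\bar g$ is isometric to a constant multiple of $\bar g$, and so is
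Ricci-flat.
\end{theorem}

Section \ref{sec:prelim} fixes the notation and recalls the standard
formulae. Section \ref{sec:einstein} contains the maximum principle and the
linear estimate, and Section \ref{sec:functional} treats the Hilbert action.
The theorems are proved in Section \ref{sec:volume}, and Section
\ref{sec:remarks} comments on the argument.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $Ric_{\bar g}=\kappa\bar g$ with $\kappa=(n-1)\lambda\geq0$.
Metrics are smooth. Operators, norms and inner products without a subscript
are those of $\bar g$. Our conventions are
\[
\Delta=\nabla^i\nabla_i,\qquad(\delta h)_i=-\nabla^jh_{ij},\qquad
(Rm\cdot h)_{jk}=R_{ijkl}h^{il},
\]
with the sign for which $Rm\cdot\bar g=Ric_{\bar g}$. The letters $c$ and $C$,
and the constants implied by $O(\cdot)$, denote positive constants depending
only on $(M,\bar g)$. We put
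\[
I(h)=\int_M\langle-\Delta_Eh,h\rangle\,dv_{\bar g}
=\int_M\big(|\nabla h|^2-2\langle Rm\cdot h,h\rangle\big)\,dv_{\bar g}.
\]
Since $\bar g$ is Einstein, the classical commutation identities of
Lichnerowicz \cite{Lic} hold:
\begin{equation}\label{eq:commute}
\tr\Delta_Eh=(\Delta+2\kappa)\tr h,\qquad
\delta\Delta_Eh=(\Delta+\kappa)\delta h.
\end{equation}

\subsection{First variations}\label{sec:var}
Let $h$ be a smooth symmetric $2$-tensor with $\delta h=0$, and suppose that
$\varepsilon:=\|h\|_{C^2}$ is small. Set
\[
\tau=\tr h,\qquad g_t=\bar g+th\quad(0\leq t\leq1),\qquad g=g_1,\qquad
\rho=R_g-n\kappa.
\]
We write $\mathcal E$ for any tensor with
$|\mathcal E|\leq C\varepsilon(|h|+|\nabla h|)$ pointwise, uniformly in $t$.
Thus $\|\mathcal E\|_{L^2}\leq C\varepsilon\|h\|_{H^1}$.

Because $\delta h=0$, the linearization of the Ricci tensor
\cite[Theorem 1.174]{Besse} reduces to
\[
DRic_{\bar g}\cdot h=\kappa h-\tfrac12(\Delta_Eh+\nabla^2\tau).
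\]
The difference $Ric_{g_t}-Ric_{\bar g}$ is a sum of contractions of
$g_t^{-1}\otimes t\nabla^2h$ and of
$g_t^{-1}\otimes g_t^{-1}\otimes t\nabla h\otimes t\nabla h$. Its nonlinear
part is therefore $O(|h||\nabla^2h|+|\nabla h|^2)$, and
\begin{align}
Ric_{g_t}-\kappa g_t&=-\tfrac t2(\Delta_Eh+\nabla^2\tau)+\mathcal E,
\label{eq:Ric}\\
R_{g_t}-n\kappa&=-t(\Delta+\kappa)\tau+\mathcal E.\label{eq:R}
\end{align}
The second formula is the $g_t$-trace of the first, by \eqref{eq:commute}.

\section{Two estimates at an Einstein metric}\label{sec:einstein}

\subsection{From $Q$-curvature to scalar curvature}
The following lemma and its proof come from \cite[Section 5]{JLW}.

\begin{lemma}\label{lem:max}
Suppose $\kappa>0$. If $R_g>0$ and $Q_g\geq Q_{\bar g}$, then
$R_g\geq n\kappa$.
\end{lemma}

\begin{proof}
At a minimum point $x$ of $R_g$ we have $\Delta_gR_g\geq0$, so \eqref{eq:Q}
gives
\[
\gamma_n(n\kappa)^2=Q_{\bar g}\leq Q_g(x)\leq\gamma_nR_g(x)^2.\qedhere
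\]
\end{proof}

\subsection{The Einstein operator on divergence-free tensors}
Strict stability concerns only trace-free tensors. The next estimate measures
what is lost when a trace is allowed.

\begin{proposition}\label{prop:coercive}
Suppose $\bar g$ is strictly stable and $\kappa>0$. If $h$ is smooth,
$\delta h=0$ and $\tau=\tr h$, then
\[
I(h)\geq c\|h\|_{H^1}^2-C\|(\Delta+\kappa)\tau\|_{L^1}^2.
\]
\end{proposition}

\begin{proof}
Let $N$ be the sum of the eigenspaces of $-\Delta_E$ with eigenvalue at most
$0$. It is a finite-dimensional space of smooth tensors. Let $h_0$ be the
$L^2$-projection of $h$ to $N$. The spectrum is discrete, so
$I(h)\geq c\|h\|_{L^2}^2-C\|h_0\|_{L^2}^2$. Adding a small multiple of the
evident inequality $I(h)\geq\|h\|_{H^1}^2-C\|h\|_{L^2}^2$ gives
\begin{equation}\label{eq:gap}
I(h)\geq c\|h\|_{H^1}^2-C\|h_0\|_{L^2}^2.
\end{equation}
By \eqref{eq:commute}, applying $\delta$ or $\tr$ to the eigenexpansion of $h$
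produces the eigenexpansion of $\delta h$ or $\tau$. Hence
\begin{equation}\label{eq:h0}
\delta h_0=0,\qquad\tr h_0=\Pi\tau,
\end{equation}
where $\Pi$ is the projection onto the eigenfunctions of $-\Delta$ with
eigenvalue at most $2\kappa$.

We claim that $k\mapsto(\Delta+\kappa)\tr k$ is injective on
$N\cap\ker\delta$. Indeed, if $u=\tr k$ satisfies $\Delta u=-\kappa u$, then
Bochner's formula gives
\[
\int_M|\nabla^2u|^2\,dv_{\bar g}
=\int_M\big((\Delta u)^2-\kappa|\nabla u|^2\big)\,dv_{\bar g}=0,
\]
so $\kappa u=-\Delta u=0$. Then $k$ is trace-free and divergence-free with
$I(k)\leq0$, and strict stability forces $k=0$.

An injective linear map on a finite-dimensional space is bounded below.
Moreover, $\Pi$ commutes with $\Delta$ and has a smooth integral kernel.
Therefore
\[
\|h_0\|_{L^2}\leq C\|(\Delta+\kappa)\tr h_0\|_{L^2}
=C\|\Pi(\Delta+\kappa)\tau\|_{L^2}\leq C\|(\Delta+\kappa)\tau\|_{L^1}.
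\]
Inserting this in \eqref{eq:gap} finishes the proof.
\end{proof}

\section{The Hilbert action and its variation}\label{sec:functional}

We use the Hilbert action with a cosmological term,
\[
\mathcal F(g)=\int_M\big(R_g-(n-2)\kappa\big)\,dv_g
=\int_M(R_g-n\kappa)\,dv_g+2\kappa\Vol_M(g).
\]
The identity below is its classical second variation, in a form that carries
its own error estimate.

\begin{proposition}\label{prop:key}
In the setting of Section \ref{sec:var},
\[
2\kappa\big(\Vol_M(\bar g)-\Vol_M(g)\big)
=\int_M\rho\,dv_g-\frac14\int_M\rho\tau\,dv_{\bar g}+\frac14I(h)
+O\big(\varepsilon\|h\|_{H^1}^2\big).
\]
\end{proposition}

\begin{proof}
Hilbert's first variation formula \cite[Proposition 4.17]{Besse} gives
\[
\frac d{dt}\mathcal F(g_t)=-\int_M\langle G_t,h\rangle_{g_t}\,dv_{g_t},
\qquad
G_t=(Ric_{g_t}-\kappa g_t)-\tfrac12(R_{g_t}-n\kappa)g_t.
\]
Comparing \eqref{eq:R} at $t$ and at $1$, we find
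$R_{g_t}-n\kappa=t\rho+\mathcal E$. Together with \eqref{eq:Ric} this yields
\[
G_t=-\tfrac t2\big(\Delta_Eh+\nabla^2\tau+\rho\,\bar g\big)+\mathcal E.
\]
In particular $|G_t|\leq C\varepsilon$, so replacing the inner product and
volume form of $g_t$ by those of $\bar g$ changes the integrand by
$O(\varepsilon|h|^2)$. Also
$\int_M\langle\nabla^2\tau,h\rangle\,dv_{\bar g}=0$, since $\delta h=0$. Thus
\[
\frac d{dt}\mathcal F(g_t)
=\frac t2\Big(\int_M\rho\tau\,dv_{\bar g}-I(h)\Big)
+O\big(\varepsilon\|h\|_{H^1}^2\big).
\]
Now integrate over $0\leq t\leq1$ and use
$\mathcal F(g)-\mathcal F(\bar g)
=\int_M\rho\,dv_g+2\kappa(\Vol_M(g)-\Vol_M(\bar g))$.
\end{proof}

\section{Volume comparison and rigidity}\label{sec:volume}

It remains to arrange that $\delta h=0$. This is the elementary part of
Ebin's slice theorem \cite{Ebin} (compare \cite[Proposition 11]{BM}), and we
include the standard proof.

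\begin{lemma}\label{lem:gauge}
Let $\eta>0$. For every metric $g$ sufficiently $C^4$-close to $\bar g$ there
is a diffeomorphism $\varphi$ such that $h=\varphi^*g-\bar g$ satisfies
$\delta h=0$ and $\|h\|_{C^2}<\eta$.
\end{lemma}

\begin{proof}
Fix $0<\theta<1$. Let $\mathcal X^{k,\theta}$ be the space of $C^{k,\theta}$
vector fields that are $L^2$-orthogonal to the Killing fields of $\bar g$.
For small $X\in\mathcal X^{3,\theta}$, the map $\varphi_X(x)=\exp_xX(x)$ is a
diffeomorphism. In coordinates,
$(\varphi^*g)_{ij}=(g_{ab}\circ\varphi)\,\partial_i\varphi^a\partial_j\varphi^b$,
and composition is a $C^1$ map $C^4\times C^3\to C^3$. Hence
$(g,X)\mapsto\varphi_X^*g\in C^{2,\theta}$ is $C^1$ near $(\bar g,0)$ in
$C^4\times\mathcal X^{3,\theta}$.

Divergences are orthogonal to Killing fields, so
$F(g,X)=\delta(\varphi_X^*g)$ is a $C^1$ map into $\mathcal X^{1,\theta}$. It
vanishes at $(\bar g,0)$, where its $X$-derivative is
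$Y\mapsto\delta\mathcal L_Y\bar g$. This operator is elliptic and
self-adjoint, and its kernel consists of the Killing fields. It is therefore
an isomorphism $\mathcal X^{3,\theta}\to\mathcal X^{1,\theta}$. The implicit
function theorem gives a solution $X=X(g)$ of $F(g,X)=0$ that tends to $0$ as
$g\to\bar g$. For smooth $g$ near $\bar g$, this equation is a quasilinear
elliptic system with smooth coefficients, so $X$ is smooth. Take
$\varphi=\varphi_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $\varepsilon_0$ we have $R_g>0$, and so $R_g\geq n\kappa$ by Lemma
\ref{lem:max}. This inequality and the volume are unchanged by pulling back.
By Lemma \ref{lem:gauge} we may thus assume that we are in the setting of
Section \ref{sec:var}, with $\varepsilon$ as small as we wish and
$0\leq\rho\leq C\varepsilon$.

Since $|\tau|\leq C\varepsilon$ and $dv_g\geq(1-C\varepsilon)\,dv_{\bar g}$,
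Proposition \ref{prop:key} gives
\[
2\kappa\big(\Vol_M(\bar g)-\Vol_M(g)\big)
\geq(1-C\varepsilon)\|\rho\|_{L^1}+\tfrac14I(h)-C\varepsilon\|h\|_{H^1}^2.
\]
By \eqref{eq:R} at $t=1$ and $\|\rho\|_{L^1}\leq C\varepsilon$,
\[
\|(\Delta+\kappa)\tau\|_{L^1}^2
\leq\big(\|\rho\|_{L^1}+C\varepsilon\|h\|_{H^1}\big)^2
\leq C\varepsilon\big(\|\rho\|_{L^1}+\|h\|_{H^1}^2\big).
\]
Proposition \ref{prop:coercive} now yields
\[
2\kappa\big(\Vol_M(\bar g)-\Vol_M(g)\big)
\geq(1-C\varepsilon)\|\rho\|_{L^1}+(c-C\varepsilon)\|h\|_{H^1}^2,
\]
which proves \eqref{eq:deficit} for small $\varepsilon$. Equal volumes force
$\varphi^*g=\bar g$, and isometric metrics have equal volumes.
\end{proof}

When $\kappa=0$ the scalar curvature need not have a sign. Two integrations of
\eqref{eq:Q} take the place of Lemma \ref{lem:max}.

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Apply Lemma \ref{lem:gauge} and multiply the metric by a constant close to
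$1$. We are then in the setting of Section \ref{sec:var}, with $Q_g\geq0$ and
$\int_M\tau\,dv_{\bar g}=0$. The derivations of \eqref{eq:gap} and
\eqref{eq:h0} remain valid, and now $\Pi\tau$ is the mean of $\tau$. So $h_0$
is trace-free and divergence-free, and strict stability gives $h_0=0$. Hence
$I(h)\geq c\|h\|_{H^1}^2$.

The hypothesis reads
$\alpha_n\Delta_gR_g+\beta_n|E_g|_g^2\leq\gamma_nR_g^2$. Integrate it against
$dv_g$, first as it stands and then after multiplying by the function
$\max|R_g|-R_g$, which lies between $0$ and $C\varepsilon$. This gives
\[
\|Ric_g\|_{L^2}\leq C\|R_g\|_{L^2},\qquad
\|dR_g\|_{L^2}^2\leq C\varepsilon\|R_g\|_{L^2}^2.
\]
For small $\varepsilon$, the Poincar\'e inequality and then Proposition
\ref{prop:key} imply
\[
\|R_g\|_{L^2}\leq C\Big|\int_MR_g\,dv_g\Big|
\leq C\|h\|_{H^1}^2+C\varepsilon\|R_g\|_{L^2}.
\]
Consequently
$\|Ric_g\|_{L^2}\leq C\|h\|_{H^1}^2\leq C\varepsilon\|h\|_{H^1}$. Pairing
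\eqref{eq:Ric} at $t=1$ with $h$, we obtain
$I(h)\leq C\varepsilon\|h\|_{H^1}^2$. For small $\varepsilon$ the two bounds
on $I(h)$ force $h=0$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}
The sphere is exceptional in \cite{LY} because the operator
$\Delta+n\lambda$, which governs conformal variations, has a kernel there. In
the divergence-free gauge one meets $\Delta+(n-1)\lambda$ instead. It is
classical that this operator is injective on every closed positive Einstein
manifold, so Obata's theorem is not needed.
\end{remark}

\begin{remark}
In the proof of Theorem \ref{thm:main}, the $Q$-curvature enters only through
Lemma \ref{lem:max}. The estimate \eqref{eq:deficit} therefore holds for
every metric $C^4$-close to $\bar g$ with $R_g\geq R_{\bar g}$. Strict
stability enters only through the injectivity claim in Proposition
\ref{prop:coercive}. It cannot simply be dropped, as the example on
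$\mathbb S^2\times\mathbb S^2\times\mathbb S^2$ in \cite[Remark 6.1]{LY}
shows.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin,
1987.

\bibitem{Bra85} T. Branson, \emph{Differential operators canonically
associated to a conformal structure}, Math. Scand. \textbf{57} (1985),
293--345.

\bibitem{BM} S. Brendle and F. C. Marques, \emph{Scalar curvature rigidity of
geodesic balls in $S^n$}, J. Differential Geom. \textbf{88} (2011), 379--394.

\bibitem{Ebin} D. G. Ebin, \emph{The manifold of Riemannian metrics}, Proc.
Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970, 11--40.

\bibitem{FM} A. E. Fischer and J. E. Marsden, \emph{Deformations of the
scalar curvature}, Duke Math. J. \textbf{42} (1975), 519--547.

\bibitem{JLW} X. Jiang, M. Li and Z. Wang, \emph{On the proof of Bray's
conjecture}, arXiv:2608.20215 (2026).

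\bibitem{Kwong} K.-K. Kwong, \emph{An improved volume bound under Ricci and
scalar curvature lower bounds}, arXiv:2608.19196 (2026).

\bibitem{Lic} A. Lichnerowicz, \emph{Propagateurs et commutateurs en
relativit\'e g\'en\'erale}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{10} (1961), 5--56.

\bibitem{LY} Y.-J. Lin and W. Yuan, \emph{Deformations of $Q$-curvature II},
Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No. 74;
arXiv:2102.05871.

\bibitem{MT} P. Miao and L.-F. Tam, \emph{Scalar curvature rigidity with a
volume constraint}, Comm. Anal. Geom. \textbf{20} (2012), 1--30;
arXiv:1109.2960.

\bibitem{Yuan} W. Yuan, \emph{Volume comparison with respect to scalar
curvature}, Anal. PDE \textbf{16} (2023), 1--34; arXiv:1609.08849.

\end{thebibliography}

\end{document}
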